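\documentclass{article}
\usepackage{a4,amsmath,amssymb}
\title{Sheaves for predicative toposes:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1:} }{\hfill$\Box$\medskip}
\newcommand{\E}{{\bf E}}
\newcommand{\C}{{\bf C}}
\newcommand{\K}{{\bf K}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Sh}{{\rm Sh}}
\newcommand{\sh}{{\bf a}}
\newcommand{\yo}{{\bf y}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\node}{{\rm node}}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract:} We give a short proof of the stability of predicative toposes under presheaves and sheaves. Sheafification takes one step, and W-types of sheaves are subobjects of M-types. We also show that some of the sheaf theorems in van den Berg's \emph{Sheaves for predicative toposes} are false as stated, granted a large cardinal hypothesis. In each case one clause about W-types fails, and we prove all the other clauses.
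\end{quote}

\section{Introduction}

A predicative topos should do for Martin-L\"of type theory and CZF what a topos does for impredicative systems. In particular, the sheaves on an internal site should again form one. Building on Moerdijk and Palmgren \cite{MP00,MP02}, van den Berg \cite{source} studies five definitions, called types 1--5 and recalled in Section 2. He asserts that all five are stable under presheaves and that types 3, 4 and 5 are stable under sheaves. He also asserts that sheaves form a $\Pi W$-pretopos as soon as the covers are small for a class of small maps with the collection axiom CA.

His argument uses the claim of \cite{MP00} that W-types of sheaves are computed as in presheaves. Van den Berg and Moerdijk later refuted this claim \cite{BM08}. Their repair \cite{BM08,BM3,BM14} takes trees labelled by covers, defines an equivalence relation by recursion, selects the hereditarily natural trees, and shows that the quotient is a sheaf and an initial algebra. It leads to the stability theorem of \cite{B12} for $\Pi W$-pretoposes with the choice principle WISC.

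We give a simpler proof, and determine which assertions of \cite{source} survive. A \emph{weak class} will be a class of small maps that need not be closed under W-types. Types $3^-$ and $5^-$ are types 3 and 5 with weak classes.

\begin{theorem}\label{main}
Let $\C$ be an internal site in a $\Pi W$-pretopos $\E$.
\begin{enumerate}
\item ${\rm PSh}_\E(\C)$ is a $\Pi W$-pretopos. It inherits from $\E$ each of the types $2$--$5$, $3^-$, $5^-$, and WISC.
\item If $\C$ has small covers for a weak class with CA, then $\Sh_\E(\C)$ is a $\Pi$-pretopos with a natural number object.
\item If $\E$ satisfies WISC, in particular if it has type $3$, $4$, $5$, $3^-$ or $5^-$, then $\Sh_\E(\C)$ is a $\Pi W$-pretopos satisfying WISC.
\item If $\E$ has type $4$, $3^-$ or $5^-$, then so does $\Sh_\E(\C)$.
\end{enumerate}
\end{theorem}

This falls short of the statements in \cite{source} at two points. In (2) we do not obtain W-types, and for types 3 and 5 we do not obtain that small sheaves are closed under W-types. Neither can be obtained:

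\begin{theorem}\label{counter}
Suppose ZFC has a transitive model with infinitely many inaccessible cardinals.
\begin{enumerate}
\item There is a predicative topos of type 3, and so of type 5, with a site whose sheaves admit no class of small maps at all.
\item There is a $\Pi W$-pretopos with a class of small maps satisfying CA, and a site with small covers whose sheaves lack a W-type.
\end{enumerate}
\end{theorem}

Thus Theorems 5.3 and 5.5 of \cite{source} fail, as does the type 3 half of its Theorem 5.6. We know of no earlier counterexample, although \cite{BM3} already suspects that smallness of W-types in sheaves needs some form of choice.

The proof of Theorem \ref{main} occupies Sections 2--5. It rests on two observations. First, inside presheaves a site is just one family of objects, so sheafification can be done without mentioning restriction maps. Second, the object of possibly ill-founded trees is automatically a sheaf, so the W-type can be cut out of it by an inductive definition. No quotient is needed for W-types, and nothing has to be glued. Section 6 contains the counterexamples.

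Several ingredients are due to others. The internal view of a site is that of the topological modalities of \cite{RSS}. The trees we use for sheafification are the equifoliate trees of Ahman and Bauer \cite{AB}, who themselves obtain sheafification from a quotient inductive type; see \cite{Swan} for related constructions from WISC. Reindexing covers and composing them along trees goes back to \cite[Section 3]{source}. Lemma \ref{rules} follows the proof of set compactness in \cite{BM14}, and Lemma \ref{initial} is the characterization theorem of \cite{B05}, which we reprove. W-types are found inside M-types in \cite{NID}; for M-types themselves see \cite{AAG,BdM}. Section 3 adapts \cite{MP00,BM14}, and \cite{Uemura} treats W-types of presheaves in greater generality. Section 6 uses sheaves on a pretopos much as ideal completions are used in algebraic set theory \cite{AW}.

\section{Predicative toposes}

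\subsection{Conventions}

A \emph{$\Pi$-pretopos} is a locally cartesian closed pretopos. It is a \emph{$\Pi W$-pretopos} if every functor $P_f(X)=\sum_{a\in A}X^{B_a}$, for $f:B\to A$, has an initial algebra, the \emph{W-type} of $f$.

We argue in the internal language. A \emph{context} is a slice, a \emph{family} is a map viewed through its fibres, a \emph{surjection} is a cover, and $\|X\|$ is the proposition that $X$ is inhabited. Statements about all objects refer to all contexts. An object or family that is said to exist may do so only after passing to a cover of the context.

We use two standard facts. Slices of a $\Pi W$-pretopos are $\Pi W$-pretoposes, and pullback preserves the structure \cite{MP00}. Polynomial endofunctors of a slice, whose arguments may be taken at varying indices, have initial algebras \cite{GH}. These \emph{indexed W-types} are built from W-types using finite limits and $\Pi$.

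\subsection{Small maps and collection}

\begin{definition}
A class $S$ of maps, called small, is a \emph{weak class} if:
\begin{enumerate}
\item[(a)] $S$ is stable under pullback and binary sums, and descends along covers;
\item[(b)] for $f\in S$, we have $g\in S$ iff $fg\in S$;
\item[(c)] in each slice, the small objects include the natural number object and are closed under finite limits, finite sums, quotients and $\Pi$;
\item[(d)] there is a \emph{universal} map $\pi:E\to U$ such that $B\to A$ is small iff $\forall a\,\exists u\;B_a\cong E_u$.
\end{enumerate}
It is a \emph{class of small maps} if (c) also holds for W-types.
\end{definition}

The last notion is that of \cite{source}. By (d), smallness of an object is an internal proposition. A \emph{small family} has small members and a small index object.

\begin{definition}
A family $\Y=(Y_e)_{e\in F}$ \emph{bounds} $X$ if there are $e\in F$ and a surjection $Y_e\to X$. It \emph{collects} a family $(X_i)$ if for every $i$ and every surjection $Z\to X_i$ there are $e\in F$ and a map $Y_e\to Z$ whose composite to $X_i$ is surjective. A \emph{collection family} is one that collects itself. It is \emph{regular} if it also bounds $\sum_{y\in Y_e}X_y$ whenever it bounds each $X_y$.
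\end{definition}

So if $\Y$ collects $X$, witnesses for the elements of $X$ can be chosen as a function on some $Y_e$ covering $X$. A collection family collects whatever it bounds. The three choice principles now read as follows.
\begin{description}
\item[(WISC)] Every family is collected by some family.
\item[(CA)] Every family of small objects is collected by a family of small objects; equivalently, by the universal one.
\item[(AMC)] Every small object is bounded by a small collection family.
\end{description}
This is the AMC of \cite{MP02,source}, and it implies CA. (In \cite{B12,BM14} the name AMC is used for WISC.)

Type 1 means $\Pi W$-pretopos. Type 2 adds classes of small maps $S_0\subseteq S_1\subseteq\cdots$ that exhaust the maps and have universal maps $E_n\to U_n$ with $U_n$ small for $S_{n+1}$. Types 3 and 4 ask that each $S_n$ satisfy CA and AMC, respectively. Type 5 is a $\Pi W$-pretopos in which each map lies in a class of small maps with CA.

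Given $\Y$, let $T$ be the W-type with a constant $o$ and constructors $\node_e(\tau)$ for $\tau:Y_e\to T$. The branches of these trees form an indexed W-type:
\[ L_o=1,\qquad L_{\node_e(\tau)}=\sum_{y\in Y_e}L_{\tau(y)}. \]
Put $\Y^*=(L_t)_{t\in T}$. Up to isomorphism, it contains every $Y_e$. Maps $L_{\tau(y)}\to Z$, for $y\in Y_e$, can be \emph{joined} to a map $L_{\node_e(\tau)}\to Z$.

The next lemma is needed only for type 4.

\begin{lemma}\label{regular}
For a class of small maps with AMC, the members of any small family are bounded by a single small regular family.
\end{lemma}
\begin{proof}
Apply AMC to each member, apply CA to the index object, and take the sum of the resulting families. This gives a small collection family $\Y$ bounding all the members. The family $\Y^*$ is small, and we show that it is regular.

Fix maps $Z\to Z'\to X$. Say that $h:L_s\to Z$ \emph{reaches} $x\in X$ if its image in $Z'$ contains $Z'_x$, and assume that each $x$ is reached by some $h$. We claim that for every $t$ and $p:L_t\to X$, a single $h$ reaches all values of $p$. For $t=o$ this is the assumption. For $t=\node_e(\tau)$, induction gives a suitable map for each $y\in Y_e$. Choose these over a surjection $Y_{e'}\to Y_e$ and join them.

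Now take $X=L_t$ and $p={\rm id}$. The case $Z'=X$ shows that $\Y^*$ collects itself, and the case $Z=Z'$ shows that it bounds the required sums.
\end{proof}

\subsection{Inductive definitions}

A \emph{system of rules} on $X$ is a family, indexed by $r\in R$, of conclusions $x_r\in X$ and premises $p_r:B_r\to X$. A subobject \emph{obeys} the rules if it contains $x_r$ whenever it contains all values of $p_r$.

\begin{lemma}\label{rules}
In a $\Pi W$-pretopos, suppose that (i) $r\mapsto x_r$ is injective, or (ii) some $\Y$ collects $(B_r)$. Then there is a least subobject obeying the rules, and it is stable under pullback. For a class of small maps, it is small if $X$, $(B_r)$ and, in case (ii), $\Y$ are small.
\end{lemma}
\begin{proof}
In case (ii), first replace each rule $r$ by the rules with conclusion $x_r$ and premises $p_rq$, for all surjections $q:Y_e\to B_r$. This does not change which subobjects obey the rules. In both cases, form the indexed W-type of derivations
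\[ {\rm Der}_x=\sum_{r:\,x_r=x}\ \prod_{b\in B_r}{\rm Der}_{p_r(b)}, \]
and let $I$ consist of the $x$ that have a derivation. By induction, $I$ lies in every subobject obeying the rules, in any context.

Suppose all premises of an original rule $r$ lie in $I$. In case (i), derivations are unique by induction, so they form a function on $B_r$. In case (ii), they can be chosen over some surjection $Y_e\to B_r$. Either way $x_r\in I$. Smallness is clear from the construction.
\end{proof}

\begin{lemma}\label{initial}
In a $\Pi$-pretopos with a natural number object, a $P_f$-algebra $W$ with monic structure map and no proper subalgebras is initial.
\end{lemma}
\begin{proof}
The image of the structure map is a subalgebra. So each element is uniquely $\sup(a,t)$, and we may argue by induction. Let $\le$ be the reflexive transitive closure of the relation ``$t(b)$ is a child of $\sup(a,t)$'', defined using finite sequences.

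Given an algebra $(X,s)$, an \emph{attempt} is a function $h$ from some $\{v\mid v\le w\}$ to $X$ with $h(\sup(a,t))=s(a,ht)$. By induction any two attempts agree where both are defined. Their union is therefore a function $g:W'\to X$ satisfying the same equation. If all children of $w$ lie in $W'$, then so do all children of every $v\le w$. Then $\sup(a,t)\mapsto s(a,gt)$ defines an attempt on $\{v\mid v\le w\}$, because it agrees with $g$ on $W'$. Hence $W'$ is a subalgebra and $W'=W$. Uniqueness of $g$ follows by induction.
\end{proof}

\section{Categories of presheaves}

Fix an internal category $\C$ in a $\Pi W$-pretopos $\E$, and put $\PP={\rm PSh}_\E(\C)$. It is standard that $\PP$ is a $\Pi$-pretopos with a natural number object, with finite limits and colimits computed pointwise. Write $|X|=\sum_CX(C)$. For $B\to A$ in $\PP$ and $a\in A(C)$, write $B_a$ for the pullback along $a:\yo C\to A$.

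\begin{proposition}\label{pshW}
$\PP$ has W-types.
\end{proposition}
\begin{proof}
For $f:B\to A$, the elements of $P_f(X)(C)$ are the pairs $(a,t)$ with $a\in A(C)$ and $t:B_a\to X$ natural. Restriction along $\alpha$ precomposes $t$ with $B_{a\cdot\alpha}\to B_a$. Allowing all functions $t:|B_a|\to X$ over $C_0$ gives a polynomial endofunctor $Q$ of $\E/C_0$. The same restriction formula makes every $Q(X)$ a presheaf. So the initial algebra $V\cong Q(V)$ is a presheaf, and $P_f(V)\subseteq Q(V)\cong V$ makes it a $P_f$-algebra with monic structure map.

For each $(a,t)\in|P_f(V)|$, take the rule on $|V|$ that infers $\sup(a,t)$ from the values of $t$. Lemma \ref{rules}(i) gives a least $W$ obeying these rules. Each element of $W$ is the conclusion of a rule with premises in $W$. Its restrictions are conclusions of rules whose premises are among these, so $W$ is a subpresheaf. It is thus the least subalgebra of $V$, and Lemma \ref{initial} applies.
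\end{proof}

Let $\Y$ be a family in $\E$. A \emph{sink} on $C$ is a family of arrows $\sigma=(\sigma_y:C_y\to C)_{y\in Y_e}$, for some $e$. It determines a map of presheaves
\[ \widehat Y_\sigma=\sum_{y\in Y_e}\yo C_y\longrightarrow\yo C. \]
Let $\widehat\Y$ be the sum of these maps over all sinks, viewed as a family in $\PP$.

\begin{lemma}\label{pshcoll}
If $\Y$ collects $(|B_a|)_{a\in|A|}$, then $\widehat\Y$ collects $B\to A$.
\end{lemma}
\begin{proof}
By Kripke--Joyal semantics it suffices to treat $a\in A(C)$ and a surjection $Z\to B_a$ over $\yo C$. Take $Y_e\to|Z|$ with surjective composite to $|B_a|$. By Yoneda this is a sink $\sigma$ on $C$ together with a map $\widehat Y_\sigma\to Z$ over $\yo C$ that covers $B_a$. And $\widehat Y_\sigma$ is the member of $\widehat\Y$ at $(\sigma,1_C)$.
\end{proof}

\begin{proposition}\label{pshsmall}
Let $S$ be a weak class for which $C_0$ and $C_1$ are small. Then the maps $f$ with $|f|\in S$ form a weak class in $\PP$. If $S$ has CA, is a class of small maps, or is a class of small maps with AMC, then the same holds for this class.
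\end{proposition}
\begin{proof}
A map $B\to A$ is small iff every $|B_a|$ is. Apart from $\Pi$, conditions (a)--(c) are checked pointwise. For $\Pi$ and W-types we may pull back to $\yo C$, and so work with small presheaves on the small category $\C/C$. There the usual formula for $\Pi$ and the construction in Proposition \ref{pshW} preserve smallness, the latter provided $S$ is closed under W-types.

For (d), consider the triples consisting of $C$, $u\in U$, and a structure making $E_u$ the object of elements of a presheaf over $\yo C$. The sum of the resulting maps into $\yo C$ is universal. Its codomain is small for any larger weak class for which $U$ is small.

CA follows from Lemma \ref{pshcoll} with $\Y$ the universal family. For AMC, let $B\to A$ be small and $a\in A(C)$. By Lemma \ref{regular}, take a small regular $\Y$ bounding $|B_a|$ and all the objects $|\yo C'\times_{\yo C''}\yo C'''|$, one for each cospan in $\C$. The object of elements of a member of $\widehat\Y$ is a $Y_e$-indexed sum of the latter, so $\Y$ bounds it. By Lemma \ref{pshcoll}, $\widehat\Y$ is a small collection family, and it bounds $B_a$ over $\yo C$. Finally, the maps $a:\yo C\to A$ cover $A$.
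\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Type 1 is Proposition \ref{pshW}, and WISC follows from Lemma \ref{pshcoll}. For a hierarchy, discard finitely many classes so that $C_0$ and $C_1$ are small, and use Proposition \ref{pshsmall}. For types 5 and $5^-$, given $f$, apply that proposition to a class containing the sum of $|f|$, $C_0\to1$ and $C_1\to1$.
\end{proof}

\section{Sites}

A \emph{site} on $\C$ is a family of \emph{covering families} $(\alpha_i:C_i\to C)_{i\in I}$ such that:
\begin{description}
\item[(C)] the pullback of the sieve generated by a covering family, along any arrow, contains a covering family.
\end{description}
It has \emph{small covers} if the index objects $I$ are small. A presheaf is a \emph{sheaf} if compatible elements over a covering family have a unique amalgamation.

From now on we assume that some $\Y$ collects the index objects. This holds in parts (2)--(4) of Theorem \ref{main}. The next lemma is all we need to know about the site.

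\begin{lemma}\label{site}
There is a family $(D_c)_{c\in J}$ in $\PP$ with the following properties, stated in the internal language of $\PP$.
\begin{enumerate}
\item $X$ is a sheaf iff $X\to X^{\|D_c\|}$ is bijective for all $c\in J$.
\item If $\|D_c\|$ implies $\|Z\|$, then there are $c'\in J$ and a map $D_{c'}\to Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sum the maps $\widehat Y_\sigma\to\yo C$ over those sinks $\sigma$ that reindex a covering family along a surjection $Y_e\to I$. Every covering family has such a reindexing. For $c=(\sigma,\beta:C'\to C)\in J(C')$, the subobject $\|D_c\|\subseteq\yo C'$ is the pullback along $\beta$ of the sieve generated by $\sigma$. By (C), it contains a covering family.

The condition in (1) says that compatible elements $(x_\gamma)$ over each such sieve have a unique amalgamation. Taking $\beta=1$ gives the sheaf condition. Conversely, in a sheaf let $x$ be the unique amalgamation over a covering family inside the sieve. For any $\gamma$ in the sieve, $x\cdot\gamma$ and $x_\gamma$ agree on a covering family by (C), so they are equal.

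For (2), let $Z\to\yo C'$ have image containing $\|D_c\|$. Then $Z$ has an element over each arrow of some covering family on $C'$. Choose these over a surjection $Y_e\to I$. The result is a sink $\sigma'$ of the required kind with a map $\widehat Y_{\sigma'}\to Z$ over $\yo C'$. Take $c'=(\sigma',1)$.
\end{proof}

\section{Categories of sheaves}

We now work inside $\PP$. Lemma \ref{site}(1) defines sheaves in every context. It shows that equality in a sheaf is a sheaf, that arbitrary products of sheaves are sheaves, and that a sum of sheaves indexed by a sheaf is a sheaf. Hence the category $\Sh$ of sheaves is closed under finite limits and $\Pi$.

A proposition $\varphi$ is a sheaf iff $(\|D_c\|\Rightarrow\varphi)\Rightarrow\varphi$ for all $c$. We then call it \emph{closed}. If $X$ is a sheaf and each $\varphi(x)$ is closed, then $\exists!x\,\varphi(x)$ is closed. Indeed, it is $\sum_{x\in X'}\prod_{x'\in X'}(x=x')$ for the sheaf $X'=\{x\mid\varphi(x)\}$.

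\subsection{Sheafification}

Let $(L_t)_{t\in T}=(D_c)_{c\in J}^*$, and let $\Diamond Z$ be the proposition that there are $t\in T$ and a map $L_t\to Z$.

\begin{lemma}\label{diamond}
$\Diamond Z$ is the least closed proposition implied by $\|Z\|$.
\end{lemma}
\begin{proof}
The tree $o$ shows that $\|Z\|$ implies $\Diamond Z$. If $\|D_c\|$ implies $\Diamond Z$, then Lemma \ref{site}(2) gives a map $D_{c'}\to\sum_tZ^{L_t}$, and joining its values proves $\Diamond Z$. Finally, let $\varphi$ be closed and implied by $\|Z\|$. We show by induction on $t$ that any map $L_t\to Z$ gives $\varphi$. For $o$ this is clear. For $\node_c(\tau)$, each $d\in D_c$ gives $\varphi$ by induction, and $\varphi$ is closed.
\end{proof}

So \emph{when proving a closed proposition from $\Diamond Z$, we may pick an element of $Z$}. We use this constantly. Note that $\Diamond L_t$ and $\Diamond D_c$ always hold.

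A map $g$ is \emph{dense} if $\Diamond$ holds of each of its fibres. It is a \emph{local isomorphism} if in addition $gx=gx'$ implies $\Diamond(x=x')$. In that case every map $h$ from its domain to a sheaf extends uniquely along $g$. For the proposition ``there is a unique $y$ with $hx=y$ for all $x\in g^{-1}(z)$'' is closed, and it is true when $g^{-1}(z)$ is inhabited.

\begin{proposition}\label{sheafify}
Every $X$ has a local isomorphism $\eta:X\to\sh X$ to a sheaf. The resulting reflection $\sh$ preserves finite limits.
\end{proposition}
\begin{proof}
For a pair $r=(t,h:L_t\to X)$, write $x\in r$ if $x$ is a value of $h$. Put
\[ r\sim r'\quad\Longleftrightarrow\quad\forall x\in r\;\forall x'\in r'\;\Diamond(x=x'). \]
This relation is closed and symmetric. It is transitive, because we may pick an element of the middle pair. Let $\sh X=\{r\mid r\sim r\}/{\sim}$ and $\eta x=[(o,x)]$. Then $\eta x=\eta x'$ iff $\Diamond(x=x')$, and $[r]=\eta x$ for every $x\in r$. So $\eta$ is a local isomorphism.

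Equality in $\sh X$ is closed, so $\sh X\to(\sh X)^{\|D_c\|}$ is injective. Given $\xi:\|D_c\|\to\sh X$, let $Z$ be the object of pairs $r$ that represent a value of $\xi$. By Lemma \ref{site}(2) there is a map $D_{c'}\to Z$. Join its values to a pair $r$. All elements of $Z$ are equivalent, so $r\sim r$ and $r$ is equivalent to each of them. Thus $\xi$ is constant with value $[r]$, and $\sh X$ is a sheaf.

Clearly $\sh1=1$. The map $X\times_ZY\to\sh X\times_{\sh Z}\sh Y$ is dense: we may assume that a given element is $(\eta x,\eta y)$, and then that $x$ and $y$ have the same image in $Z$. It identifies two pairs only if $\Diamond$ holds of their equality. So it is a local isomorphism to a sheaf, and hence a reflection.
\end{proof}

A left exact reflective subcategory of a pretopos is a pretopos, with finite colimits obtained by reflection. Moreover $\sh\mathbb N$ is a natural number object. This proves Theorem \ref{main}(2).

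The covers in $\Sh$ are the dense maps, and its existential quantifier is $\Diamond\exists$. The argument for pullbacks, read in context, shows that for $f:B\to A$ the fibre of $\sh f$ over $\eta x$ is $\sh(B_x)$.

\begin{lemma}\label{shcoll}
In $\PP/\Gamma$, suppose $\Y$ collects $B\to A$ and $\Y'$ bounds $\sum_{y\in Y_e}L_{\tau(y)}$ for all $e$ and $\tau:Y_e\to T$. Then $\sh\Y'$ collects $\sh B\to\sh A$ in $\Sh/\sh\Gamma$.
\end{lemma}
\begin{proof}
Let $Z$ be a sheaf with a dense map to the fibre over $\xi\in\sh A$. The goal is closed, so assume $\xi=\eta x$. For each $b\in B_x$ there is a map from some $L_t$ to $Z_{\eta b}$. Choose these over a surjection $Y_e\to B_x$. We obtain a map $\sum_yL_{\tau(y)}\to Z$ whose composite to $\sh(B_x)$ is dense. Precompose it with a surjection from some $Y'_{e'}$, and extend it to $\sh(Y'_{e'})$, the member of $\sh\Y'$ at $\eta e'$.
\end{proof}

\subsection{W-types}

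\begin{proposition}\label{shW}
Let $f:B\to A$ be a map of sheaves. If some $\Y$ in $\PP$ collects both $(B_a)$ and $(L_t)$, then $f$ has a W-type in $\Sh$. It is small, for a class of small maps in $\PP$, if $A$, $B$, $\Y$ and $(L_t)$ are small.
\end{proposition}
\begin{proof}
The equations $M_0=1$ and $M_{n+1}=P_f(M_n)$ define an indexed W-type over $\mathbb N$. Let $p_0:M_1\to1$ and $p_{n+1}=P_f(p_n)$, and put
\[ M=\Bigl\{m\in\prod_nM_n\Bigm|\forall n\;p_n(m_{n+1})=m_n\Bigr\}. \]
The components $m_{n+1}$ of an element all have the same label in $A$, so there is an isomorphism $\sup:P_f(M)\to M$. Each $M_n$ is a sheaf by induction, and hence so is $M$.

Consider two kinds of rules on $M$:
\begin{itemize}
\item for $(a,h)\in P_f(M)$, infer $\sup(a,h)$ from the values of $h$;
\item for $t\in T$ and $m\in M$, infer $m$ from the constant family $(m)_{l\in L_t}$.
\end{itemize}
A subobject obeys the first kind iff it is a subalgebra, and the second kind iff it is a sheaf. By Lemma \ref{rules}(ii), $M$ therefore has a least subalgebra in $\Sh$. It is initial by Lemma \ref{initial}. Smallness also follows from Lemma \ref{rules}.
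\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
By part (1), $\PP$ satisfies WISC. So Proposition \ref{shW} applies to every $f$. Lemma \ref{shcoll}, with $\Y'$ the family of all the sums mentioned there, gives WISC in $\Sh$.
\end{proof}

\subsection{Small maps}

\begin{proposition}\label{shsmall}
Let $S$ be a weak class in $\PP$ for which $(L_t)_{t\in T}$ is a small family. The maps of sheaves in $S$ form a weak class in $\Sh$, with universal map $\sh\pi$. It has CA if $S$ does. It is a class of small maps with AMC if $S$ is.
\end{proposition}
\begin{proof}
The construction of $\sh X$ shows that it is small when $X$ is. Next, \emph{smallness of a sheaf $X$ is a closed proposition}. Indeed, if $\|D_c\|$ implies that $X$ is small, then $\|D_c\|\times X$ is small by (b). Its projection to $X$ is a local isomorphism, so $X\cong\sh(\|D_c\|\times X)$ is small.

It follows that small maps of sheaves descend along dense maps. It also follows that $\sh$ preserves small maps, since the fibre of $\sh f$ over $\eta x$ is $\sh(B_x)$ and $\eta$ is dense. This gives (a)--(c), because each operation in $\Sh$ is either computed in $\PP$ or is the reflection of the operation in $\PP$. A small map of sheaves becomes a pullback of $\pi$ over a cover in $\PP$. Applying $\sh$, which preserves covers and pullbacks, gives (d).

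For CA, use Lemma \ref{shcoll} with $\Y$ the universal family and $\Y'$ the family of all sums $\sum_{y\in E_u}L_{\tau(y)}$. These sums are small.

Now let $S$ be a class of small maps with AMC, and let $B\to A$ be a small map of sheaves. By Lemma \ref{regular} there is, over a cover $\Gamma\to A$ in $\PP$, a small regular $\Y$ bounding $B_a$ and all $L_t$. By Lemma \ref{shcoll} with $\Y'=\Y$, the family $\sh\Y$ is a small collection family over $\sh\Gamma$ and bounds $B_a$. This is AMC.

Finally, consider a map between small sheaves over a sheaf $\Gamma$. Proposition \ref{shW}, applied in $\PP/\Gamma$, constructs its W-type: the universal family collects the premises. Over a cover of $\Gamma$, Lemma \ref{regular} provides a small family collecting them. The least subobject in that construction is stable under pullback, so it is small over the cover, and hence over $\Gamma$.
\end{proof}

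\begin{proof}[Proof of Theorem \ref{main}(4)]
By part (3), $\Sh$ is a $\Pi W$-pretopos, and by part (1), $\PP$ has the same type as $\E$. For types 4 and $3^-$, discard finitely many classes in $\PP$ so that $(L_t)$ is small, and apply Proposition \ref{shsmall}. Each $\sh U_n$ is small for the next class. For type $5^-$, apply that proposition to a weak class with CA that contains the given map and makes $(L_t)$ small.
\end{proof}

\section{Counterexamples}

We build a category $\K$ in which closure under W-types forces small objects to be arbitrarily large. We then present $\K$ as a category of sheaves over a predicative topos whose W-types are controlled by an inner model.

Let $\M$ be a countable transitive model of ZFC with inaccessibles $\kappa_0<\kappa_1<\cdots$. Force with the full product of the L\'evy collapses ${\rm Col}(\kappa_{m-1},{<}\kappa_m)$, where $\kappa_{-1}=\omega$. The product of the factors up to $m$ is $\kappa_m$-c.c., and the product of the others is ${<}\kappa_m$-closed. By Easton's lemma \cite{Cummings}, the second product adds no sequences of length ${<}\kappa_m$ to the extension by the first. So in the full extension $\kappa_m=\aleph_{m+1}$, and:
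\begin{description}
\item[(Cov)] every subset of $\M$ of size ${<}\kappa_m$ is contained in an element of $\M$ of size ${<}\kappa_m$.
\end{description}
We work in this extension. Our categories are essentially small there. The properties in Theorem \ref{counter} quantify only over objects, arrows and integers, since a class of small maps is determined by a universal map. They therefore remain true outside the extension.

\subsection{A category without small maps}

We define essentially small $\Pi$-pretoposes $\K_m$ with disjoint sums of at most $\aleph_m$ objects. Let $\K_0$ be the category of sets of size ${<}\beth_{\omega_1}$.

Given $\K_m$, let $\widetilde\K_m$ be the topos of sheaves for the jointly epic families of size at most $\aleph_m$. The Yoneda embedding is full and faithful and preserves finite limits, $\Pi$, quotients and sums of at most $\aleph_m$ objects. We treat it as an inclusion. By the definition of the topology:
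\begin{description}
\item[(R)] every jointly epic family in $\widetilde\K_m$ with codomain in $\K_m$ is refined by a jointly epic family in $\K_m$ of size at most $\aleph_m$.
\end{description}
For $\gamma<\delta<\kappa_m$, let $E_{\delta,\gamma}\to U_\delta$ be the sum in $\widetilde\K_m$ of the maps $Y_\gamma\to X$, taken over all families $(Y_{\gamma'}\to X)_{\gamma'<\delta}$ in a small skeleton of $\K_m$. (For $\delta=0$, $U_0$ is the sum of all $X$.) Let $\K_{m+1}\subseteq\widetilde\K_m$ be an essentially small full subcategory containing $\K_m$ and these sheaves, closed under the $\Pi$-pretopos operations and sums of at most $\aleph_{m+1}$ objects.

Put $\K=\bigcup_m\K_m$, and write $\Delta I$ for the sum of $I$ copies of $1$. The natural number object of $\K$ is $\Delta\aleph_0$.

\begin{proposition}\label{nosmall}
The functor $P(X)=1+X^{\Delta\aleph_m}$ has an initial algebra in $\K$, which does not lie in $\K_m$. Moreover, $\K$ has no class of small maps.
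\end{proposition}
\begin{proof}
Put $\mu=\aleph_m$. In $\widetilde\K_m$ form the chain $W_0=0$, $W_{\gamma+1}=P(W_\gamma)$, with unions at limits. The union of a chain is a quotient of its sum, so $W_\gamma\in\K_m$ for $\gamma<\mu^+$, and $W=W_{\mu^+}\in\K_{m+1}$. These unions are preserved in $\K$. Colimits of $\mu^+$-chains in $\widetilde\K_m$ are pointwise, so $P$ preserves them. Hence $W$ is the initial algebra in $\K$.

Define global elements $w_\gamma$ of $W$ for $\gamma<\mu^+$. Let $w_0$ be the constant. For $\gamma>0$, let the $\mu$ children of $w_\gamma$ enumerate the $w_\delta$ with $\delta<\gamma$. By induction, $w_\gamma$ lies in the Heyting complement $N_\gamma=\neg W_\gamma\subseteq W$. For $w_\gamma\in W_{\delta+1}$ with $\delta<\gamma$ would imply $w_\delta\in W_\delta$. In particular no $W_\gamma$ is all of $W$, so $W\notin\K_m$ by (R).

Suppose $\K$ has a class of small maps. We show by induction that every $\Delta\aleph_m$ is small. For $m=0$ it is the natural number object. Assume $\Delta\mu$ is small.

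By (d), a map is small if it is small over each member of a family of subobjects whose union is its codomain. So for small maps $(X_i\to X)_{i\in I}$ in one $\K_p$, with $|I|\le\mu$, the map $\sum_iX_i\to\Delta I\times X$ is small. Since $\Delta I$ is a summand of $\Delta\mu$, the map $\sum_iX_i\to X$ is small too.

Now $W$ is small by closure under W-types. By induction and the previous paragraph, so is each $W_\gamma$ with $\gamma<\mu^+$, and hence each $N_\gamma$. Consider
\[ N=\sum_{\gamma<\mu^+}N_\gamma\longrightarrow W. \]
Over $W_\delta$ only the summands with $\gamma<\delta$ contribute, so this map is small over $W_\delta$. The $W_\delta$ have union $W$, so the map is small and $N$ is a small object. The elements $w_\gamma$ make $\Delta\mu^+$ a retract of $N$. Thus $\Delta\mu^+$ is small, completing the induction.

The universal map $E\to U$ lies in some $\K_m$. The object of pairs of $u\in U$ and an isomorphism $E_u\cong\Delta\aleph_{m+1}$ lies in $\K_{m+1}$ and covers $1$. So it receives a map from a nonzero $X\in\K_m$. Then $X\times\Delta\aleph_{m+1}\cong X\times_UE$ lies in $\K_m$ and is a sum of $\aleph_{m+1}$ nonzero objects. This contradicts (R).
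\end{proof}

\subsection{A predicative topos of families}

Let $\E_m$ be the category of families $(X_i)_{i\in I}$ of objects of $\K_m$, where $I\in\M$ and $|I|<\kappa_m$. A map $(X_i)_{i\in I}\to(Y_j)_{j\in J}$ is a function $u:I\to J$ \emph{belonging to $\M$}, together with maps $X_i\to Y_{u(i)}$.

\begin{lemma}\label{tower}
Each $\E_m$ is a $\Pi W$-pretopos, and the full inclusion $\E_m\subseteq\E_{m+1}$ preserves this structure. Moreover:
\begin{enumerate}
\item[(i)] no proper subobject in $\E_{m+1}$ contains all maps from objects of $\E_m$;
\item[(ii)] every cover in $\E_{m+1}$ of an object of $\E_m$ is refined by a cover in $\E_m$;
\item[(iii)] there is a map $\pi_m$ in $\E_{m+1}$ whose pullbacks to objects of $\E_m$ are exactly the maps of $\E_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sending $(X_i)$ to $\sum_iX_i\to\Delta I$ identifies $\E_m$ with the gluing of two pretoposes along the left exact functor $\Delta$. So $\E_m$ is a pretopos, with finite limits, finite colimits and covers determined separately by $I$ and $\sum_iX_i$.

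Given $(Z_k)_{k\in K}\to(X_i)_{i\in I}\to(Y_j)_{j\in J}$, the dependent product is indexed by the pairs $(j,s)$, where $s\in\M$ is a section of $K\to I$ over the fibre $I_j$. Its component at $(j,s)$ is the dependent product of $\sum_{i\in I_j}Z_{s(i)}$ along $\sum_{i\in I_j}X_i\to Y_j$. The universal property follows componentwise. There are fewer than $\kappa_m$ indices because $\kappa_m$ is inaccessible in $\M$.

Consequently, for a map $f$ with index function $u$, the index set of $P_f(X)$ is $P_u(I)$, computed in $\M$. Its component at $(a,t)$ is a functor of the objects $X_{t(b)}$ alone. The W-type $W_u$ of $\M$ has size ${<}\kappa_m$ and is well-founded. So we can define a family indexed by $W_u$ recursively, applying that functor at each $\sup(a,t)$. This family is an initial algebra: a map to any algebra is determined by recursion in $\M$ on the indices, and then by recursion on the components. The inclusions preserve all these constructions.

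For (i), use one-member families and the fact that $\K_m$ generates $\widetilde\K_m$.

For (ii), let $(Z_k)_{k\in K}\to(X_i)_{i\in I}$ be the cover. By (R), the $X_i$ are covered by fewer than $\kappa_m$ objects of $\K_m$ in total, each mapping to some $Z_k$. By (Cov), the indices $k$ used lie in a subset $K'\in\M$ of $K$ of size ${<}\kappa_m$. We enlarge $K'$ so that it maps onto $I$. For $k\in K'$, let $Z'_k$ be the sum of the chosen objects mapping to $Z_k$. Then $(Z'_k)_{k\in K'}$ is the refinement.

For (iii), take $\pi_m:(E_{\delta,\gamma})_{\gamma<\delta<\kappa_m}\to(U_\delta)_{\delta<\kappa_m}$. Any map of $\E_m$ is a pullback of it, as we see by well-ordering the fibres of its index function in $\M$. Conversely, by (R), a map $X\to U_\delta$ with $X\in\K_m$ splits $X$ into at most $\aleph_m$ summands in $\K_m$, each landing in one summand of $U_\delta$. So the pullbacks of the $E_{\delta,\gamma}$ lie in $\K_m$. The index set of a pullback has size ${<}\kappa_m$ by regularity.
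\end{proof}

\begin{proposition}\label{type3}
$\E=\bigcup_m\E_m$ is a predicative topos of type 3.
\end{proposition}
\begin{proof}
Define $S_n$ by condition (d), with universal map $\pi_n$. Then (a) holds, and $S_n$ contains all maps of $\E_n$. As $\pi_n$ lies in $\E_{n+1}$, the $S_n$ form a hierarchy as required.

For $m\ge n$, we claim that a map $B\to A$ of $\E_{m+1}$ is in $S_n$ iff all its pullbacks to objects of $\E_m$ are in $S_n\cap\E_m$. Sufficiency is (i), applied to $\{a\mid\exists u\;B_a\cong E_u\}$. For necessity we may assume $A\in\E_m$. By (ii), the map becomes a pullback of $\pi_n$ over a cover $A'\to A$ in $\E_m$. That pullback lies in $\E_m$, by (iii) if $m=n$ and trivially if $m>n$. Hence $B$ is the quotient of an equivalence relation in $\E_m$, and lies in $\E_m$.

We now prove (b), (c) and closure under W-types for data in $\E_m$, by induction on $m\ge n$. For $m=n$ every map is small. For data in $\E_{m+1}$, pull back to an arbitrary object of $\E_m$. By the claim the data then lie in $\E_m$. All the operations commute with pullback, so the induction hypothesis and the claim give the result.

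CA is proved by the same induction. For a small $B\to A$ and a cover $Z\to B$, it asserts that the subobject
\[ \{a\in A\mid\text{some map }E_u\to Z_a\text{ covers }B_a\} \]
is all of $A$. For data in $\E_n$ this holds because $Z\to A$ is small. For data in $\E_{m+1}$, we may assume $A\in\E_m$ by (i), then $B\in\E_m$ by the claim, and then $Z\in\E_m$ by (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $q\subseteq1$ in $\E$ be the one-member family $(0)$. On the terminal category, take the site whose object of covering families is $q$ and whose covering families are empty. It satisfies (C) and has small covers. An object $X=(X_i)_{i\in I}$ is a sheaf iff $X\times q\to q$ is invertible, that is, iff $I$ is a singleton. So the category of sheaves is $\K$. Propositions \ref{nosmall} and \ref{type3} now give (1).

For (2), let $\E'$ be the category of sequences of objects of $\E$ with all but finitely many terms in $\E_1$. It is a $\Pi W$-pretopos, with termwise structure. Since $\pi_0$ lies in $\E_1$, the maps that are termwise in $S_0$ form a class of small maps with CA. Take the site above in every term. Its sheaves are the sequences in $\K$ with all but finitely many terms in $\K_1$.

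The constant sequence $\Delta\aleph_1$ is such a sheaf. Suppose $1+X^{\Delta\aleph_1}$ had an initial algebra in sheaves. Any single term of a sequence can be varied freely, so each term would be the initial algebra in $\K$. By Proposition \ref{nosmall}, no term would then lie in $\K_1$, a contradiction.
\end{proof}

\end{document}
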